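\documentclass[letterpaper,11pt]{article}

\usepackage[width=172mm,height=224mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\MIPns}{\mathrm{MIP}^{\mathrm{ns}}}
\newcommand{\wns}{w_{\mathrm{ns}}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\mass}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Approximation of No-Signaling Provers by Harmonic Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A joint strategy of two provers is no-signaling
  if the distribution of each prover's answer is unaffected by the other prover's question.
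  Ito proved in 2009 that one round of interaction with two such provers
  can verify only languages in $\PSPACE$.
  The known proofs use either linear programming duality
  and a parallel packing and covering solver,
  or the multiplicative weights method on a penalized min-max problem.

  This paper gives a short proof from first principles.
  A table of positive weights defines two strategies,
  one in which the first prover answers first and one in which the second does.
  We replace the table by the entrywise harmonic mean of these strategies,
  slightly increase the winning entries, and repeat.
  The no-signaling value can be read off from the total weights of the tables.
  The analysis consists of a cancellation, a matrix completion
  and two elementary inequalities between means.
\end{abstract}

\section{Introduction}

\subsection{Background}

The power of a multi-prover interactive proof system~\cite{BGKW88}
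depends on which correlations the provers can produce.
With classical provers, two provers and one round
suffice for all of $\NEXP$~\cite{BFL91,FL92}.
Entangled provers can produce more correlations
and can thereby break the soundness of a classical protocol~\cite{CHTW04}.
No-signaling provers can produce every correlation
which does not transmit information~\cite{PR94},
so a protocol which is sound against them is sound against entanglement too.

Write $\MIPns(2,1)$ for the class of languages
verifiable in one round with two no-signaling provers.
Ito, Kobayashi and Matsumoto~\cite{IKM09} showed that this class contains $\PSPACE$,
and Ito~\cite{Ito09} proved the converse.
The best acceptance probability is the value of a linear program of exponential size,
and the task is to approximate that value without storing a solution.

Two approaches to this task are known to us.
Ito relaxes the no-signaling equations to inequalities, passes to the dual program,
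and truncates and complements its variables
to obtain a mixed packing and covering problem.
He solves this problem by the parallel algorithm of Young~\cite{Young01},
whose analysis supplies the convergence argument,
and converts parallel time to space by Borodin's theorem~\cite{Borodin77}.
Holden and Kalai~\cite{HK20} extend this approach
to sub-no-signaling strategies of more provers.
The second approach, which is the closer one to this paper,
is due to Gutoski~\cite{Gutoski10},
who proves a more general theorem about two competing teams.
He admits signaling strategies and charges them a penalty in a min-max problem,
proves a rounding theorem which relates that problem to the original one,
and applies the multiplicative weights method~\cite{AHK12} and Borodin's theorem.

\subsection{Our results}

We give a new proof of Ito's theorem,
for two-sided error and any inverse-polynomial gap between completeness and soundness.

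\begin{theorem}[Ito~\cite{Ito09}] \label{theorem:pspace}
  $\MIPns(2,1)\subseteq\PSPACE$.
\end{theorem}

As in~\cite{Ito09}, the inclusion $\PSPACE\subseteq\MIPns(2,1)$ of~\cite{IKM09}
then determines the class.

\begin{corollary}
  $\MIPns(2,1)=\PSPACE$.
\end{corollary}

The proof also yields the algorithmic form of the result.
The no-signaling value~$\wns(G)$ and the size~$\abs{G}$ of a game~$G$
are defined in Section~\ref{subsection:games}.

\begin{theorem}[Ito~\cite{Ito09}] \label{theorem:parallel}
  Given a game~$G$ and numbers $0\le s<c\le1$,
  the cases $\wns(G)\le s$ and $\wns(G)\ge c$ can be distinguished
  in parallel time polynomial in $\log\abs{G}$ and $1/(c-s)$,
  with total work polynomial in $\abs{G}$ and $1/(c-s)$.
\end{theorem}

The idea is as follows.
A strategy is no-signaling exactly when it can be played in either order:
with prover~1 answering before prover~2 is questioned, and the other way round.
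From any positive table~$f$ of weights on questions and answers,
conditioning produces a strategy~$u_1$ for the first order
and a strategy~$u_2$ for the second.
With $R$ denoting the verifier's acceptance function, we iterate the entrywise rule
\[
  f\;\longmapsto\;(1+\eps R)\,\frac{2}{1/u_1+1/u_2}.
\]
The largest total weight that appears is $1+\eps\wns(G)\pm2\eps^2$.
It cannot be much larger,
because the harmonic mean loses weight where $u_1$ and $u_2$ disagree,
and their common part lies below a no-signaling strategy.
It cannot be much smaller,
because the reciprocal of the harmonic mean is linear in $1/u_1$ and $1/u_2$,
and the expectations of $f/u_1$ and $f/u_2$ under any no-signaling strategy
are known exactly.

Thus the proof has no dual program and no penalty variables.
It needs no solver or regret bound,
and it never measures how much a strategy signals.
Finite precision adds one term to one inequality,
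and the space bound is that of a plain recursion.
No outside result is used in the proof of Theorem~\ref{theorem:pspace}.

Three ingredients have earlier sources.
The completion step in Claim~\ref{claim:minimum} is Ito's~\cite[Claim~1]{Ito09},
and we prove it by the greedy argument of Lancien and Winter~\cite{LW16}.
Claim~\ref{claim:ratio} is an instance of the optimality condition
for maximizing an expected logarithm,
familiar from log-optimal investment~\cite{Cover84}
and reverse information projections (see~\cite{LGH23}).
The telescoping product in our last step
plays the part of the relative-entropy potential
in the analyses of the Arimoto--Blahut algorithm~\cite{Arimoto72,Blahut72}
and of multiplicative weights.
The contribution of this paper is the harmonic-mean recurrence,
for which these elementary facts are enough.

\subsection{Organization of the paper}

Section~\ref{section:preliminaries} fixes the notation, defines the recurrence
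and states its accuracy as Theorem~\ref{theorem:recurrence}.
Section~\ref{section:complexity} deduces
Theorems~\ref{theorem:pspace} and~\ref{theorem:parallel} from that statement,
and Section~\ref{section:proof} proves it.
Section~\ref{section:conclusion} comments on the scope of the argument.

\section{Preliminaries} \label{section:preliminaries}

The definitions of games and proof systems are those of~\cite{Ito09}.

\subsection{Definitions on games} \label{subsection:games}

A \emph{game} $G=(Q_1,Q_2,A_1,A_2,\pi,R)$ has
nonempty finite question sets $Q_1,Q_2$ and answer sets $A_1,A_2$.
The verifier draws questions $q=(q_1,q_2)$ from the distribution~$\pi$ on $Q_1\times Q_2$,
receives answers $a=(a_1,a_2)\in A_1\times A_2$,
and accepts with probability $R(a\mid q)\in[0,1]$.
We put $N=\abs{A_1}\abs{A_2}$ and $\abs{G}=\abs{Q_1}\abs{Q_2}N$.

A \emph{table} is a real function $f(a\mid q)$ of the questions and answers.
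Arithmetic operations, minima and inequalities between tables are entrywise.
The \emph{mass} of a table is
\[
  \mass{f}=\sum_{q,a}\pi(q)f(a\mid q).
\]
A \emph{strategy} is a table $p\ge0$ with $\sum_ap(a\mid q)=1$ for every~$q$.
Its mass is~$1$, and its acceptance probability is~$\mass{Rp}$.
It is \emph{no-signaling} if $\sum_{a_2}p(a\mid q)$ is a function $p_1(a_1\mid q_1)$
of $a_1,q_1$ alone and $\sum_{a_1}p(a\mid q)$ is a function $p_2(a_2\mid q_2)$
of $a_2,q_2$ alone.
The \emph{no-signaling value}~$\wns(G)$ is the maximum of $\mass{Rp}$ over these strategies.

We always delete from $Q_1$ and $Q_2$ the questions which are never asked.
This preserves $\wns(G)$,
since a prover can treat each deleted question as a fixed remaining one.
Pairs~$q$ with $\pi(q)=0$ are still allowed.

\subsection{Definitions on interactive proof systems}

In a \emph{two-prover one-round interactive proof system},
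a polynomial-time verifier with input~$x$ of length~$n$
draws a uniformly random string~$r$, computes two questions from $(x,r)$,
and decides from $x$, $r$ and the two answers whether to accept.
The random string, the questions and the answers each have $l=l(n)$ bits,
where $l$ is a polynomial.
This gives a game~$G^{(x)}$, in which $\pi(q)$ is the fraction of strings~$r$ producing~$q$,
and $R(a\mid q)$ is the fraction of those strings for which $a$ is accepted
(or $0$ if there are none).

A language~$L$ belongs to $\MIPns(2,1)$ if there are such a verifier
and polynomial-time computable numbers $0\le s(n)<c(n)\le1$,
with $1/(c(n)-s(n))$ bounded by a polynomial, such that
\[
  x\in L\implies\wns(G^{(x)})\ge c(n),
  \qquad
  x\notin L\implies\wns(G^{(x)})\le s(n).
\]

\subsection{Harmonic-mean recurrence}

For a table~$f$ with positive entries, form the positive sums
\begin{equation} \label{eq:sums}
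  f_1(a_1\mid q)=\sum_{a_2}f(a\mid q),\qquad
  g_1(a_1,q_1)=\sum_{q_2}\pi(q)f_1(a_1\mid q),\qquad
  h_1(q_1)=\sum_{a_1}g_1(a_1,q_1),
\end{equation}
and let
\begin{equation} \label{eq:u}
  u_1(a\mid q)=\frac{g_1(a_1,q_1)}{h_1(q_1)}\cdot\frac{f(a\mid q)}{f_1(a_1\mid q)}.
\end{equation}
The first factor is a distribution of~$a_1$ which depends only on~$q_1$,
and the second is a distribution of~$a_2$ given $a_1$ and~$q$.
Hence $u_1$ is a strategy with positive entries.
Define $f_2,g_2,h_2,u_2$ by exchanging the roles of the provers,
and for $0<\eps\le1$ put
\begin{equation} \label{eq:phi}
  \Phi(f)=(1+\eps R)\,\frac{2}{1/u_1+1/u_2}.
\end{equation}

Let $k$ be a positive integer and $\eps=1/k$.
Let $f^{(0)}$ be the constant table~$1/N$,
and let $f^{(t+1)}$ be $\Phi(f^{(t)})$
with each entry rounded \emph{up} to an integer multiple of $\eps^2/N$.
Since $0<u_1,u_2\le1$, we have $0<\Phi(f)\le2$.
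Both $1/N$ and $2$ are multiples of $\eps^2/N$, and so
\begin{equation} \label{eq:range}
  \text{every entry of every $f^{(t)}$ is a multiple of $\eps^2/N$ in the interval $(0,2]$.}
\end{equation}

\begin{theorem} \label{theorem:recurrence}
  Let $T=k^2\lceil\log_2(2N)\rceil$ and $M=\max_{0\le t<T}\mass{f^{(t)}}$.
  Then
  \[
    \abs{M-1-\eps\wns(G)}\le2\eps^2.
  \]
\end{theorem}

\section{Proofs of Theorems~\ref{theorem:pspace} and~\ref{theorem:parallel}}
\label{section:complexity}

Take $k=\lfloor4/(c-s)\rfloor+1$.
By Theorem~\ref{theorem:recurrence},
the number $k(M-1)$ is within $2/k<(c-s)/2$ of $\wns(G)$.
Comparing it with $(c+s)/2$ therefore distinguishes
$\wns(G)\le s$ from $\wns(G)\ge c$.
It remains to compute~$M$.

\begin{proof}[Proof of Theorem~\ref{theorem:pspace}]
  For the game $G^{(x)}$ we have $N=2^{2l}$,
  and $k$ and $T$ are bounded by polynomials in~$n$.
  By enumerating the random strings, we can compute any value of $\pi$ or~$R$,
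  and test whether a question is ever asked, in polynomial space.

  We compute an entry of $f^{(t+1)}$ recursively.
  It is obtained by a constant number of exact rational operations and one rounding
  from one entry of~$R$, one entry of $f=f^{(t)}$,
  and one value of each of the six sums $f_1,g_1,h_1,f_2,g_2,h_2$.
  Accumulate these sums term by term,
  making a recursive call whenever an entry of $f^{(t)}$ is needed
  and reusing its space afterwards.
  By~(\ref{eq:range}), each partial sum is a multiple of $2^{-l}\eps^2/N$
  and is at most~$2N$, so it occupies $O(l+\log k)$ bits.
  Thus each level of the recursion uses polynomial space, and the depth is at most~$T$.
  The masses $\mass{f^{(t)}}$ are accumulated in the same way, and we keep the largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:parallel}]
  Compute the tables one after another, treating all entries in parallel
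  and evaluating the masses and the sums in~(\ref{eq:sums}) by balanced binary trees.
  Each of the $T$ steps takes $O(\abs{G})$ arithmetic operations and roundings,
  arranged in depth $O(\log(2\abs{G}))$.%
  \footnote{To count bit operations, let the input be rational
    with total binary length $B\ge\abs{G}$, and write $\pi$ over a common denominator.
    By~(\ref{eq:range}), all numbers then have $O(B+\log k)$ bits.
    Integer arithmetic takes polylogarithmic parallel time and polynomial work,
    so Theorem~\ref{theorem:parallel} holds in this model with $B$ in place of~$\abs{G}$.}
\end{proof}

\section{Approximating no-signaling value by harmonic means} \label{section:proof}

We now prove Theorem~\ref{theorem:recurrence}. Write $w=\wns(G)$.
In the following three claims, $f$ is any table with positive entries
and $u_1,u_2$ are its two strategies.

\begin{claim} \label{claim:minimum}
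  $\mass{R\min(u_1,u_2)}\le w$.
\end{claim}

\begin{proof}
  Fix $q$ and view $\min(u_1,u_2)$ as a matrix with rows~$a_1$ and columns~$a_2$.
  By~(\ref{eq:u}), row~$a_1$ has sum at most $g_1(a_1,q_1)/h_1(q_1)$,
  and column~$a_2$ has sum at most $g_2(a_2,q_2)/h_2(q_2)$.
  The row bounds add up to~$1$, as do the column bounds.
  While the matrix has total less than~$1$,
  some row and some column are both below their bounds;
  increase their common entry until one of them meets its bound.
  After at most $\abs{A_1}+\abs{A_2}$ such steps, every bound is met.
  The row bounds do not involve~$q_2$ and the column bounds do not involve~$q_1$,
  so doing this for each~$q$ gives a no-signaling strategy $p\ge\min(u_1,u_2)$.
  Hence $\mass{R\min(u_1,u_2)}\le\mass{Rp}\le w$.
\end{proof}

\begin{claim} \label{claim:upper}
  $\mass{\Phi(f)}\le1+\eps w+\eps^2/4$.
\end{claim}

\begin{proof}
  For real numbers $y,z>0$ and $\rho\ge0$,
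  \[
    (1+\rho)\,\frac{2}{1/y+1/z}
    \le\Bigl(1+\frac{\rho^2}{4}\Bigr)\frac{y+z}{2}+\rho\min(y,z).
  \]
  Indeed, by scaling and symmetry we may take $y=1-d$ and $z=1+d$ with $0\le d<1$.
  The left side is then $(1+\rho)(1-d^2)$,
  and the right side exceeds it by $(d-\rho/2)^2+\rho d^2\ge0$.
  Applying this to each entry with $\rho=\eps R\le\eps$ gives
  \[
    \Phi(f)\le\Bigl(1+\frac{\eps^2}{4}\Bigr)\frac{u_1+u_2}{2}+\eps R\min(u_1,u_2).
  \]
  Take masses, and use $\mass{u_1}=\mass{u_2}=1$ and Claim~\ref{claim:minimum}.
\end{proof}

\begin{claim} \label{claim:ratio}
  Every no-signaling strategy~$p$ satisfies $\mass{pf/u_1}=\mass{pf/u_2}=\mass{f}$.
\end{claim}

\begin{proof}
  By~(\ref{eq:u}), the ratio $f/u_1=h_1f_1/g_1$ does not depend on~$a_2$.
  Summing over $a_2$, then $q_2$, then $a_1$, we get
  \[
    \mass{pf/u_1}
    =\sum_{q_1,a_1}p_1(a_1\mid q_1)\,h_1(q_1)\,
       \frac{\sum_{q_2}\pi(q)f_1(a_1\mid q)}{g_1(a_1,q_1)}
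    =\sum_{q_1}h_1(q_1)=\mass{f},
  \]
  because the fraction equals~$1$. The case of $u_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:recurrence}]
  The table $f^{(0)}$ has mass~$1$,
  and rounding adds at most $N\cdot\eps^2/N=\eps^2$ to the mass of a table.
  Therefore Claim~\ref{claim:upper} gives $M\le1+\eps w+2\eps^2$.

  For the lower bound, let $p$ be an optimal no-signaling strategy.
  By~(\ref{eq:phi}) and Claim~\ref{claim:ratio}, every positive table~$f$ satisfies
  \[
    \mass*{(1+\eps R)\,p\,\frac{f}{\Phi(f)}}
    =\frac{\mass{pf/u_1}+\mass{pf/u_2}}{2}=\mass{f}.
  \]
  Since $f^{(t+1)}\ge\Phi(f^{(t)})$, it follows that
  \begin{equation} \label{eq:step}
    \mass*{(1+\eps R)\,p\,\frac{f^{(t)}}{f^{(t+1)}}}\le\mass{f^{(t)}}\le M
    \qquad(0\le t<T).
  \end{equation}
  In each entry, the inequality of arithmetic and geometric means
  and~(\ref{eq:range}) give
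  \[
    \frac1T\sum_{t=0}^{T-1}\frac{f^{(t)}}{f^{(t+1)}}
    \ge\biggl(\frac{f^{(0)}}{f^{(T)}}\biggr)^{1/T}
    \ge(2N)^{-1/T}\ge1-\frac{\ln(2N)}{T}\ge1-\eps^2.
  \]
  Averaging~(\ref{eq:step}) over~$t$, we conclude that
  \[
    M\ge(1-\eps^2)\mass{(1+\eps R)p}=(1-\eps^2)(1+\eps w)\ge1+\eps w-2\eps^2.
    \qedhere
  \]
\end{proof}

\begin{remark}
  If there is only one pair of questions, then $u_1=u_2=f/\mass{f}$,
  and iterating $\Phi$ is the power method for the diagonal matrix with entries $1+\eps R$.
  Its largest eigenvalue is $1+\eps\max R=1+\eps\wns(G)$.
  The recurrence can be seen as a nonlinear extension of the power method to all games.
\end{remark}

\section{Concluding remarks} \label{section:conclusion}

One explicit recurrence gives both the polynomial-space bound
and the parallel algorithm of~\cite{Ito09}.
We close with two comments on its scope.
\begin{itemize}
\item
  \emph{More than two provers.}
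  The completion step in Claim~\ref{claim:minimum} is special to two provers.
  For three provers, a table whose marginals are bounded by no-signaling marginals
  need not lie below any no-signaling strategy~\cite{LW16}.
  Some obstacle is to be expected as the number of provers grows,
  since polynomially many no-signaling provers characterize $\EXP$~\cite{KRR14}.
\item
  \emph{Competing teams.}
  The theorem of Gutoski~\cite{Gutoski10} also covers
  a second no-signaling team which tries to make the verifier reject.
  We have treated one team only,
  and we leave open whether an equally simple recurrence handles two.
\end{itemize}

\end{document}
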